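# The price of ignorance, computed directly: a short proof of the error formula for mismatched low-rank matrix estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rank-one matrix is observed in rotationally invariant noise, and a statistician forms the posterior mean as though the noise were Gaussian. Barbier, Hou, Mondelli and Sáenz gave a formula for the limiting mean-square error (MSE) of this estimator, by differentiating the asymptotics of a spherical integral. We ask: *can the formula be read off from the posterior itself?* We show that it can. A Gaussian variance computation proves that the posterior mean is asymptotically a multiple of the projector on the top eigenvector of the data, and the formula follows. No spherical integral asymptotics, free convolution or regularization of the noise is needed. The argument also reveals that the original statement is false in one region of parameters. We give a counterexample, find the necessary and sufficient condition for the formula to hold there, and verify it for Wigner and Wishart noise. The formula is thereby proved in every case in which it is true.

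## 1. Introduction

Spiked matrices are the basic test case for inference of low-dimensional structure from high-dimensional data. In the symmetric rank-one model, one observes

$$Y=\frac{\sqrt{\lambda_*}}{N}XX^\top+Z\in\mathbb R^{N\times N},\tag{1}$$

with a signal $X$ of norm $\sqrt N$, a signal-to-noise ratio (SNR) $\lambda_*>0$ and a noise matrix $Z$. If the law of $Z$ is not known, it is tempting to use the posterior for Gaussian noise, with a guessed SNR $\lambda$.

The main theorem of Barbier, Hou, Mondelli and Sáenz [1, Theorem 1] gives the cost of this choice when $Z$ is rotationally invariant. Its derivation adds a small Wigner matrix to the noise, evaluates the free energy of the perturbed model, and differentiates it. Yet the mismatched posterior is only a quadratic exponential tilt of the sphere, and the answer has a very simple form. This suggests the question treated here:

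> *What does the mismatched posterior mean look like, and can its error be computed without passing through a free energy?*

### 1.1 Summary of contributions

**A short proof.** *(i)* We prove one finite-$N$ inequality for quadratic Gibbs measures on the sphere (Lemma 2). Together with a monotonicity property, it identifies the estimator at all temperatures. *(ii)* We deduce the MSE formula (Theorem 1). The proof occupies Appendices A and B. Its only outside ingredients are interlacing, the min–max principle, the law of large numbers and concentration on the sphere.

**A necessary correction.** *(i)* As printed, [1, Theorem 1] fails in the region where the data has no outlier and the posterior is at low temperature (Proposition 1). *(ii)* In that region, the formula holds if and only if the top eigenvalues of the noise satisfy an explicit spacing condition (Theorem 2). Everywhere else, including on the phase boundaries, we need no hypothesis beyond those of [1].

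Statement numbers from [1] refer to the arXiv version of May 2022. That paper also has a separate result on approximate message passing, which we do not consider.

### 1.2 Related work

**Mismatched estimation.** Pourkamali and Macris [13] introduced the spherical integral approach for Gaussian noise. It was extended to structured noise in [1], and then to rectangular matrices [8] and to mismatched rank [12]. The argument of [1] is the only one we know for the present theorem. It relies on the Guionnet–Maïda theorem [9], on the perturbation theory of [5], on the Burgers equation for Dyson Brownian motion, and on the motion of the spectral edge under free convolution. Of these we keep only the elementary rank-one computation of Benaych-Georges and Nadakuditi [5], which is reproved in Appendix A.

**Spherical spin models.** That the Gibbs measure condenses on the top eigenvector is a classical idea, due to Berlin and Kac [6] and to Kosterlitz, Thouless and Jones [10]. For Gaussian couplings, Landon and Sosoe [11] analyze the overlap by contour integrals, and the sum of inverse gaps (2) below appears in their work. Banerjee [3] gives a short Laplace-method proof of the free energy. The result closest to our counterexample is that of Banerjee and Jana [4]: with two outliers at distance $c/N$, the overlap depends on $c$ although the free energy does not.

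In statistics the same measure is the Bingham distribution [7]. Its Gaussian approximation around the mode is standard; see [14] for recent expansions. What we add is a dimension-free error bound for this approximation with a proof of a few lines.

## 2. Setup of the problem

### 2.1 Spectral preliminaries

Let $\rho$ be a compactly supported probability measure, and let $\bar\gamma$ be the maximum of its support. For $z>\bar\gamma$, put

$$H(z):=\int\frac{\rho(d\gamma)}{z-\gamma},\qquad \bar h:=H(\bar\gamma+)\in(0,\infty].$$

The function $H$ decreases from $\bar h$ to $0$. Its inverse is denoted by $K$, and $R(x):=K(x)-1/x$ is the $R$-transform.

For a symmetric matrix $A$ with eigenvalues $a_1\ge\dots\ge a_N$, define

$$s(A):=\frac1N\sum_{j\ge2}\frac1{a_1-a_j}\in(0,\infty].\tag{2}$$

Suppose that the empirical spectral measure of $A=A_N$ tends to $\rho$, and that $a_1\to a<\infty$. For each $z>a$ and large $N$, the terms $j\ge3$ of (2) add up to at least $N^{-1}\sum_{j\ge3}(z-a_j)^{-1}$, which tends to $H(z)$. Letting $z\downarrow a$ gives the following.

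**(S)** We have $\liminf s(A)\ge H(a+)$. If $\limsup s(A)\le H(a+)<\infty$, then $s(A)\to H(a+)$ and $N(a_1-a_2)\to\infty$.

### 2.2 The model

Throughout, $\lambda,\lambda_*>0$, and we abbreviate

$$\theta:=\sqrt\lambda,\qquad\omega:=\sqrt{\lambda_*},\qquad \xi:=X/\sqrt N.$$

Thus $Y=Z+\omega\xi\xi^\top$. The eigenvalues of $Z$ and $Y$ are $\gamma_1\ge\dots\ge\gamma_N$ and $\nu_1\ge\dots\ge\nu_N$, and $v_1$ is a unit top eigenvector of $Y$.

**Assumption 1.** We have $\|X\|=\sqrt N$ and $Z=O\,\mathrm{diag}(\gamma_i)\,O^\top$, where $O$ is Haar orthogonal and $X$, $O$, $(\gamma_i)$ are independent. Almost surely, $N^{-1}\sum_i\delta_{\gamma_i}\to\rho$ weakly and $\gamma_1\to\bar\gamma$.

**Assumption 2.** $H'(z)\to-\infty$ as $z\downarrow\bar\gamma$.

These are weaker than the hypotheses of [1]. That paper also asks for convergence of $\gamma_N$, and imposes Assumption 2 on every free convolution of $\rho$ with a semicircle law.

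We call the set of parameters with

$$\omega\bar h<1\quad\text{and}\quad\theta>\bar h$$

the *glassy region*. The next condition is used only there.

**Assumption 3.** $s(Z)\to\bar h$ in probability.

In words, the inverse gaps to the largest noise eigenvalue must add up to the value that $\rho$ predicts.

### 2.3 The estimator

For a symmetric matrix $A$, let $\langle\cdot\rangle_A$ be the expectation under the law on the unit sphere with density proportional to $\exp(N\theta\,u^\top Au/2)$. Set $P(A):=\langle uu^\top\rangle_A$. The mismatched Bayes estimator of [1] is $M_{\rm mis}=N\,P(Y)$, and its error is

$$\mathrm{MSE}_N:=\frac{\mathbb E\|XX^\top-M_{\rm mis}\|_F^2}{2N^2}=\frac12\,\mathbb E\Big[1+\|P(Y)\|_F^2-2\,\xi^\top P(Y)\xi\Big].\tag{3}$$

We use two properties of $P$.

**(P1)** Write $u_j$ for the coordinates of $u$ in an orthonormal eigenbasis of $A$. By sign symmetry, $P(A)$ is diagonal in that basis. Its entries $p_j=\langle u_j^2\rangle_A$ are nonnegative and sum to $1$. In particular, $\|P(A)\|_F^2\le\max_jp_j$.

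**(P2)** For a unit vector $e$, the map $t\mapsto e^\top P(A+t\,ee^\top)e$ is nondecreasing. Indeed, its derivative is $N\theta/2$ times the variance of $(e^\top u)^2$.

## 3. Main results

Define

$$h:=\min\{\bar h,1/\omega\},\qquad q:=\Big(1-\frac h\theta\Big)_+,\qquad C(\omega):=\begin{cases}1-\omega^{-2}R'(1/\omega)&\text{if }\omega\bar h>1,\\0&\text{otherwise.}\end{cases}$$

Since $R'(x)=1/H'(K(x))+x^{-2}$, we have

$$C(\omega)=-\frac1{\omega^2H'(K(1/\omega))}\qquad\text{for }\omega\bar h>1.\tag{4}$$

If $\bar h<\infty$, Assumption 2 therefore gives $C(\omega)\to0$ as $\omega\downarrow1/\bar h$. The two functions in [1, Theorem 1] are

$$\begin{aligned}
M&:=qC(\omega)=\Big(1-\tfrac1{\sqrt{\lambda\lambda_*}}\Big)\Big(1-\tfrac1{\lambda_*}R'\big(\tfrac1{\sqrt{\lambda_*}}\big)\Big)\mathbf 1(\omega\bar h\ge1,\ \lambda\lambda_*>1),\\
Q&:=q^2=\Big(1-\tfrac1{\sqrt{\lambda\lambda_*}}\Big)^2\mathbf 1(\omega\bar h\ge1,\ \lambda\lambda_*>1)+\Big(1-\tfrac{\bar h}{\sqrt\lambda}\Big)^2\mathbf 1(\omega\bar h<1,\ \sqrt\lambda>\bar h),
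\end{aligned}$$

where $R'(\bar h)$ is read as a limit from the left.

### 3.1 The error formula

**Theorem 1** (Form and error of the mismatched Bayes estimator)**.** *Let Assumptions 1 and 2 hold. In the glassy region, let Assumption 3 hold as well. Then*

$$\big\|M_{\rm mis}/N-q\,v_1v_1^\top\big\|_F\to0\quad\text{in probability},\tag{5}$$

*and*

$$\lim_{N\to\infty}\mathrm{MSE}_N=\tfrac12(1+Q-2M).\tag{6}$$

*If $\omega\bar h>1$ or $\theta\le h$, the convergence (5) is almost sure.*

In particular, $\|M_{\rm mis}\|_F/N\to Q^{1/2}$. The almost sure form of this limit was conjectured in [1], and Theorem 1 proves it whenever $\omega\bar h>1$ or $\theta\le h$.

**Sketch of the proof of Theorem 1.** Work in the eigenbasis of $Y$, and eliminate $u_1$ using the spherical constraint. The other coordinates become independent Gaussians, up to a weight $(1-\sum_{j\ge2}u_j^2)^{-1/2}$. Their variances add up to $s(Y)/\theta$. If this is below $1$, the remaining mass must sit on $v_1$.

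The weight is singular, but integrating out $u_2$ removes it at the cost of a factor $1/\sigma_2$, where $\sigma_2^2$ is the largest variance. The variance of $\sum_j u_j^2$ is $O(\sigma_2^2)$, which pays for that factor. The high-temperature case follows from this one by (P2). It then only remains to check that $s(Y)\to h$, which is immediate when $Y$ has an outlier.

### 3.2 The glassy region

The extra assumption cannot be removed or weakened.

**Theorem 2** (Necessity of the spacing condition)**.** *Let Assumptions 1 and 2 hold, and let $(\lambda,\lambda_*)$ be in the glassy region. Then $\limsup\mathrm{MSE}_N\le\frac12(1+Q-2M)$, and (6) holds if and only if Assumption 3 does.*

**Proposition 1** (Counterexample)**.** *Let $\rho$ be the semicircle law on $[-2,2]$, and define $t_i\in[-2,2]$ by $\rho((t_i,2])=i/N$. Take $\gamma_i=2$ for $i\le\sqrt N$ and $\gamma_i=t_i$ otherwise. Let $\lambda=4$ and $\lambda_*=1/16$. Then $\mathrm{MSE}_N\to1/2$, whereas the right side of (6) equals $5/8$.*

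This example satisfies all the hypotheses of [1, Theorem 1], since free convolutions of semicircle laws are semicircle laws. The step of [1] that fails is in the proof of its Lemma 2. There, the limit $N\to\infty$ is exchanged with a derivative in the variance $\varepsilon$ of the added Wigner noise, at $\varepsilon=0$. The convexity established is in $\sqrt\varepsilon$, and it does not justify this exchange.

Theorem 2 and Proposition 1 are proved in Appendix C. Neither is used in the proof of Theorem 1.

## 4. Examples and discussion

**Noise models.** By (S), $\liminf s(Z)\ge\bar h$ almost surely. When $\bar h<\infty$, Assumption 3 therefore follows from $\limsup\mathbb E\,s(Z)\le\bar h$. This lets us check the three models in the main text of [1]. We use the classical joint eigenvalue densities; see, e.g., [2].

*(a) Wigner noise.* Here $\bar h=1$, and the ordered eigenvalues have density proportional to $\prod_{i<j}(\gamma_i-\gamma_j)\prod_ie^{-N\gamma_i^2/4}$. The density vanishes at $\gamma_1=\gamma_2$, so its $\gamma_1$-derivative has integral zero. This says that $\mathbb E\,s(Z)=\mathbb E\gamma_1/2$, which tends to $1$.

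*(b) Marchenko–Pastur noise.* Let $Z=BB^\top/N$, with $B$ an $N\times N$ standard Gaussian matrix. Then $\bar h=1/2$, and the density is proportional to $\prod_{i<j}(\gamma_i-\gamma_j)\prod_i\gamma_i^{-1/2}e^{-N\gamma_i/2}$. The same integration gives $\mathbb E\,s(Z)=\frac12+\mathbb E[(2N\gamma_1)^{-1}]$. This tends to $1/2$, because $N\gamma_1\ge NZ_{11}\sim\chi^2_N$.

*(c) Uniform spectrum.* Here $\bar h=\infty$, so the glassy region is empty.

For these models, (6) thus holds at all $\lambda,\lambda_*>0$.

**What the proof explains.** *(i)* By (5), the Bayes estimator is asymptotically a spectral estimator with scale $q$. This accounts for the observation in [1] that the two have the same overlap with the signal at large SNR.

*(ii)* If $\lambda=\lambda_*$ and $\bar h\ge1$, then $q=(1-1/\lambda)_+$, the optimal spectral scale for Gaussian noise. The equality of MSEs noted in [1] in this case is therefore an asymptotic equality of estimators.

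*(iii)* The noise of Proposition 1 and Wigner noise have the same $\rho$ and the same edges, but give errors $1/2$ and $5/8$. Under Assumptions 1 and 2 alone, no formula in $(\rho,\lambda,\lambda_*)$ can cover the glassy region.

## Appendix A. The rank-one perturbation

Let $o_i$ be the columns of $O$, and put $w_i:=(o_i^\top\xi)^2$. For $z>\gamma_1$, define

$$H_N(z):=\frac1N\sum_i\frac1{z-\gamma_i},\qquad G_N(z):=\sum_i\frac{w_i}{z-\gamma_i}=\xi^\top(z-Z)^{-1}\xi.$$

The vector $O^\top\xi$ is uniform on the unit sphere and independent of $(\gamma_i)$. Interlacing gives

$$\nu_1\ge\gamma_1\ge\nu_2\ge\gamma_2\ge\cdots,\tag{7}$$

so the empirical spectral measure of $Y$ also tends to $\rho$. The following lemma and its proof are those of [5], in rank one.

**Lemma 1.** *Under Assumption 1, the following hold almost surely.*

1. *$G_N\to H$ and $G_N'\to H'$ locally uniformly on $(\bar\gamma,\infty)$.*
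2. *$\nu_1>\gamma_1$ and $G_N(\nu_1)=1/\omega$.*
3. *$\nu_1\to\bar\nu$, where $\bar\nu=K(1/\omega)$ if $\omega\bar h>1$ and $\bar\nu=\bar\gamma$ otherwise. In both cases $H(\bar\nu+)=h$.*
4. *If $\omega\bar h>1$, then $(\xi^\top v_1)^2\to C(\omega)$.*

*Proof.* Let $f$ be bounded and continuous. Given $(\gamma_i)$, the sum $\sum_iw_if(\gamma_i)$ is a $2\|f\|_\infty$-Lipschitz function of $O^\top\xi$, with mean $N^{-1}\sum_if(\gamma_i)$. By Lévy's inequality, it deviates from its mean by more than $\delta$ with probability at most $2e^{-cN\delta^2}$, where $c=c(f)>0$. By Borel–Cantelli it tends to $\int f\,d\rho$ almost surely. This gives item 1 pointwise, and the monotonicity of $G_N$ and $G_N'$ makes the convergence locally uniform.

Since $w_1>0$ almost surely, $G_N$ decreases from $\infty$ to $0$ on $(\gamma_1,\infty)$. Let $\nu$ solve $G_N(\nu)=1/\omega$, and set $v=(\nu-Z)^{-1}\xi$. Then $Yv=Zv+\xi=\nu v$, so $\nu=\nu_1$ by (7). Item 3 now follows from item 1. Finally,

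$$(\xi^\top v_1)^2=\frac{(\xi^\top v)^2}{\|v\|^2}=-\frac1{\omega^2G_N'(\nu_1)},$$

and (4) gives item 4. ∎

## Appendix B. Proofs for the error formula

### B.1 Condensation on the top eigenvector

This subsection is deterministic. The matrix $A$ has eigenvalues $a_1\ge\dots\ge a_N$ and orthonormal eigenvectors $e_1,\dots,e_N$.

**Lemma 2.** *Suppose that $m:=s(A)/\theta<1$. Then*

$$\big\|P(A)-(1-m)\,e_1e_1^\top\big\|_F^2\le\frac{9}{(1-m)\sqrt{N\theta(a_1-a_2)}}.$$

*Proof.* For $j\ge2$, let $g_j$ be independent centered Gaussians with variances $\sigma_j^2:=1/(N\theta(a_1-a_j))$. Thus $\sum_j\sigma_j^2=m$, and the claimed bound is $9\eta$ with $\eta:=\sigma_2/(1-m)$. The left side is at most $2$, so we may assume $\eta\le1$.

Parametrize each hemisphere by $(u_2,\dots,u_N)$, so that $u_1^2=1-\sum_{j\ge2}u_j^2$. For any function $F$ of these coordinates,

$$\langle F\rangle_A=\frac{\mathbb E[F(g)D]}{\mathbb ED},\qquad D:=(1-\|g\|^2)^{-1/2}\,\mathbf 1(\|g\|<1).$$

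By Markov's inequality, $\mathbb ED\ge\mathbb P(\|g\|<1)\ge1-m$.

Let $\mathbb E_j$ denote integration over $g_j$ alone, and let $\phi_j$ be the density of $g_j$. For every $r>0$, we have $\int_{-r}^r(r^2-y^2)^{-1/2}dy=\pi$. Hence

$$\mathbb E_jD\le\pi\sup_y\phi_j(y)\le\frac3{2\sigma_j},\qquad\mathbb E_j[g_j^2D]\le\pi\sup_yy^2\phi_j(y)\le\sigma_j.$$

The second bound gives $p_j\le\eta$ for all $j\ge2$. Apply the first, with $j=2$, to $\Delta:=\sum_{j\ge3}(u_j^2-\sigma_j^2)$, which does not involve $u_2$:

$$\langle\Delta^2\rangle_A\le\frac3{2\sigma_2(1-m)}\cdot2\sum_{j\ge3}\sigma_j^4\le3\eta.$$

Now $p_1-(1-m)=(\sigma_2^2-p_2)-\langle\Delta\rangle_A$, and both $\sigma_2^2$ and $p_2$ lie in $[0,\eta]$. By (P1), the squared norm in the statement is at most

$$(\eta+\sqrt{3\eta})^2+\max_{j\ge2}p_j\le9\eta.\qquad∎$$

**Proposition 2.** *Suppose that the empirical spectral measure of $A=A_N$ tends to $\rho$, and that $a_1\to a<\infty$. Put $h_a:=H(a+)$.*

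1. *If $\theta>h_a$ and $\limsup s(A)\le h_a$, then $\|P(A)-(1-h_a/\theta)\,e_1e_1^\top\|_F\to0$.*
2. *If $\theta\le h_a$, then $\|P(A)\|_F\to0$.*

*Proof.* Item 1 follows from (S) and Lemma 2.

For item 2, fix $\delta\in(0,1)$ and choose $z>a$ with $H(z)=(1-\delta)\theta$. Let $j=j_N$ maximize $p_j$, and raise the $j$-th eigenvalue to $z$ by setting $A':=A+(z-a_j)e_je_j^\top$. For large $N$, the top eigenvector of $A'$ is $e_j$, and $s(A')\to H(z)$. By (P2) and item 1,

$$p_j\le e_j^\top P(A')e_j\to\delta.$$

Since $\delta$ is arbitrary, (P1) concludes the proof. ∎

Statement (S) and Proposition 2 hold along any subsequence. For random matrices, they therefore remain valid with hypotheses and conclusions in probability.

### B.2 Proof of Theorem 1

**Step 1: proof of (5).** We apply Proposition 2 to $A=Y$, for which $h_a=h$ by Lemma 1. If $\theta\le h$, item 2 gives (5) almost surely. If $\theta>h$, we must show that $s(Y)\le h+o_{\mathbb P}(1)$.

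*Case $\omega\bar h>1$.* Here $\nu_2\le\gamma_1\to\bar\gamma<\bar\nu$. Hence $s(Y)\to H(\bar\nu)=h$ almost surely, and (5) holds almost surely.

*Case $\omega\bar h=1$.* Let $L_N$ be the least number such that

$$L_N^{-1}\le\frac Nk\sum_{i\le k}w_i\le L_N\qquad\text{for all }k\le N.$$

These ratios are jointly distributed as $\bar g_k/\bar g_N$, where $\bar g_k$ is the mean of the first $k$ terms of an i.i.d. $\chi_1^2$ sequence. By the strong law of large numbers, $(L_N)$ is tight.

Fix $z>\bar\gamma$. For large $N$ we have $z>\nu_1$, and the numbers $d_i:=(\nu_1-\gamma_i)^{-1}-(z-\gamma_i)^{-1}$ are nonnegative and nonincreasing in $i$. Summation by parts shows that $\sum_iw_id_i$ and $N^{-1}\sum_id_i$ agree up to a factor $L_N$. As $G_N(\nu_1)=1/\omega$, this reads

$$L_N^{-1}\Big(\frac1\omega-G_N(z)\Big)\le H_N(\nu_1)-H_N(z)\le L_N\Big(\frac1\omega-G_N(z)\Big).\tag{8}$$

By (7), and since $1/\omega=\bar h$,

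$$s(Y)\le H_N(\nu_1)\le H_N(z)+L_N\big(\bar h-G_N(z)\big).$$

Let $N\to\infty$ and then $z\downarrow\bar\gamma$. We obtain $s(Y)\le\bar h+o_{\mathbb P}(1)$.

*Case $\omega\bar h<1$.* This is the glassy region, so Assumption 3 is in force. By (S), $N(\gamma_1-\gamma_2)\to\infty$ in probability. Put

$$T:=\sum_{i\ge2}\frac{w_i}{\gamma_1-\gamma_i}.$$

The $w_i$ have mean $1/N$, variance at most $2/N^2$ and negative covariances. Given $(\gamma_i)$, the variable $T$ thus has mean $s(Z)$ and variance at most $2s(Z)/(N(\gamma_1-\gamma_2))$. Hence $\omega T\to\omega\bar h<1$ in probability.

For a unit vector $u\perp o_1$, Cauchy–Schwarz gives $(\xi^\top u)^2\le T\,u^\top(\gamma_1-Z)u$. When $\omega T<1$, it follows that

$$u^\top(\gamma_1-Y)u\ge(1-\omega T)(\gamma_1-\gamma_2).$$

By the min–max principle, the right side is a lower bound for $\gamma_1-\nu_2$, and hence for $\nu_1-\nu_2$. Bounding the terms $j\ge3$ of $s(Y)$ by (7), we get

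$$s(Y)\le\frac1{N(\nu_1-\nu_2)}+s(Z)=\bar h+o_{\mathbb P}(1).$$

**Step 2: $\xi^\top P(Y)\xi\to M$ almost surely.** If $\omega\bar h>1$, this follows from the almost sure form of (5) and Lemma 1.

If $\omega\bar h\le1$, take any $\omega'>1/\bar h$. By (P2) and the previous case,

$$\limsup\,\xi^\top P(Y)\xi\le\lim\,\xi^\top P(Z+\omega'\xi\xi^\top)\xi\le C(\omega').$$

As $\omega'\downarrow1/\bar h$, the right side tends to $0=M$ by Assumption 2. This step does not use Assumption 3.

**Step 3: conclusion.** By (5), $\|P(Y)\|_F^2\to Q$ in probability. Both random terms in (3) lie in $[0,1]$, apart from the factor $2$, so bounded convergence gives (6). ∎

## Appendix C. Proofs for the glassy region

Here $\langle\cdot\rangle=\langle\cdot\rangle_Y$ and $P=P(Y)$, and coordinates refer to an eigenbasis of $Y$. Integrate $u_iu_j$ by parts along the rotation field $u_i\partial_j-u_j\partial_i$. This gives the standard identity

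$$p_i-p_j=N\theta(\nu_i-\nu_j)\langle u_i^2u_j^2\rangle\qquad(i\ne j).\tag{9}$$

In particular, $p_1\ge p_2\ge\cdots$ and $p_j\le1/j$.

### C.1 Proof of Theorem 2

In the glassy region, $q=1-\bar h/\theta>0$ and $M=0$. By (3) and Step 2 above, $\mathrm{MSE}_N=\frac12(1+\mathbb E\|P\|_F^2)+o(1)$.

**The upper bound.** Fix $k\ge2$ and $z>\bar\gamma$. Put $U:=\sum_{i\le k}u_i^2$ and $t:=\langle U\rangle$. For large $N$, Jensen's inequality and (9) give

$$t(1-t)\ge\langle U(1-U)\rangle\ge\sum_{i\le k<j}\frac{p_i-p_j}{N\theta(z-\nu_j)}=\frac{tH(z)}\theta-o(1).$$

Letting $z\downarrow\bar\gamma$, we find $\limsup t\le q$ almost surely. Moreover, $\|P\|_F^2+2p_1p_2\le t^2+1/k$. Since $k$ is arbitrary,

$$\limsup p_1\le q,\qquad\limsup\big(\|P\|_F^2+2p_1p_2\big)\le q^2\qquad\text{almost surely}.\tag{10}$$

This proves the upper bound on the MSE.

**Necessity.** Sufficiency is part of Theorem 1. Suppose now that (6) holds, that is, $\mathbb E\|P\|_F^2\to q^2$. By (10), $\mathbb Ep_2^2\le\mathbb E[p_1p_2]\to0$. Since $\|P\|_F^2\le p_1^2+p_2$, the first part of (10) then forces $p_1\to q$ in probability. By (9),

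$$p_1(1-p_1)\ge\sum_{j\ge2}\langle u_1^2u_j^2\rangle\ge(p_1-p_2)\,\frac{s(Y)}\theta.$$

Thus $s(Y)\le\theta(1-q)+o_{\mathbb P}(1)=\bar h+o_{\mathbb P}(1)$. By (S), $s(Y)\to\bar h$ and $N(\nu_1-\nu_2)\to\infty$ in probability.

It remains to pass from $Y$ to $Z$. By (7), $H_N(\nu_1)\le(N(\nu_1-\gamma_1))^{-1}+s(Y)$. The left inequality of (8), whose derivation only used $z>\nu_1$, then gives

$$\frac1{N(\nu_1-\gamma_1)}\ge\frac{1/\omega-H(z)}{L_N}-\big(\bar h-H(z)\big)-o_{\mathbb P}(1)$$

for every fixed $z>\bar\gamma$. Here $1/\omega-H(z)\ge1/\omega-\bar h>0$, the sequence $(L_N)$ is tight, and $\bar h-H(z)$ can be made arbitrarily small. Hence $N(\nu_1-\gamma_1)$ is tight, and

$$\kappa:=\frac{\nu_1-\gamma_1}{\nu_1-\nu_2}\to0\quad\text{in probability}.$$

For $i\ge2$, we have $\gamma_1-\gamma_i\ge\gamma_1-\nu_i\ge(1-\kappa)(\nu_1-\nu_i)$. So $s(Z)\le s(Y)/(1-\kappa)=\bar h+o_{\mathbb P}(1)$, and (S) yields Assumption 3. ∎

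### C.2 Proof of Proposition 1

Here $\bar h=1$, $\theta=2$ and $1/\omega=4$. Hence $M=0$ and $Q=1/4$, and the right side of (6) is $5/8$.

Let $k:=\lfloor\sqrt N\rfloor$ and $T':=\sum_{i>k}w_i/(2-t_i)$. Comparing the sum with the integral $H(2+)=1$ gives $\mathbb ET'\le1$. The semicircle density is at most $1/\pi$, so $N(2-t_{k+1})\ge\pi k$. The variance bound used for $T$ above then gives $\operatorname{Var}T'\le2/(\pi k)$. Also, $\sum_{i\le k}w_i=(1+o_{\mathbb P}(1))\,k/N$. Since

$$4=G_N(\nu_1)\le\frac{\sum_{i\le k}w_i}{\nu_1-2}+T',$$

we obtain $k/(N(\nu_1-2))\ge3-o_{\mathbb P}(1)$.

By (7), $\nu_2=\dots=\nu_k=2$. Therefore (9) gives $p_2=\dots=p_k\le1/k$, and

$$p_1\ge\sum_{j=2}^k\langle u_1^2u_j^2\rangle=\frac{(k-1)(p_1-p_k)}{2N(\nu_1-2)}\ge\Big(\frac32-o_{\mathbb P}(1)\Big)(p_1-p_k).$$

It follows that $p_1\le4/k$ with probability tending to $1$. Both $\|P\|_F^2$ and $\xi^\top P\xi$ are at most $p_1$, so (3) gives $\mathrm{MSE}_N\to1/2$. ∎
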